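\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Gaussian bounds for non-homogeneous Kolmogorov
equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
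We give a short, self-contained proof of the two-sided Gaussian estimates of
Lanconelli, Pascucci and Polidoro, for any number of commutators and with all
lower order terms. Both estimates come from comparing a solution with an explicit
heat flow: in $L^2$ for the upper bound, and in entropy for the lower bound. The
proof uses no Harnack, Sobolev or Poincar\'e inequality, no Moser iteration and no
chain of balls.
\end{abstract}

\noindent\textbf{Keywords}: Kolmogorov equations, fundamental solution, Gaussian
estimates, entropy.

\section{Introduction}

Let $1\le m_0\le d$. This paper is about the backward Kolmogorov equation
\begin{equation}\label{PDE}
 \LL u:=\sum_{i,j=1}^{m_0}\p_{x_i}(a_{ij}\p_{x_j}u)
 +\sum_{i=1}^{m_0}\big(\p_{x_i}(a_iu)+b_i\p_{x_i}u\big)+cu
 +\sum_{i,j=1}^{d}b_{ij}x_j\p_{x_i}u+\p_tu=0
\end{equation}
in $\R\times\R^d$, under two hypotheses.

\begin{assumption}\label{assA}
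The symmetric matrix $A_0=(a_{ij})$, the vectors $a=(a_i)$, $b=(b_i)$ and the
scalar $c$ are measurable in $(t,x)$. There are $\mu,M>0$ such that
$\mu^{-1}I\le A_0\le\mu I$ and $|a|,|b|,|c|\le M$.
\end{assumption}

\begin{assumption}\label{assB}
There are integers $m_0\ge\dots\ge m_\nu\ge1$, with sum $d$, for which the
constant real matrix $B=(b_{ij})$ can be written as
\[
 B=\begin{pmatrix}
 \ast&\ast&\cdots&\ast&\ast\\ B_1&\ast&\cdots&\ast&\ast\\
 0&B_2&\cdots&\ast&\ast\\ \vdots&\vdots&\ddots&\vdots&\vdots\\
 0&0&\cdots&B_\nu&\ast\end{pmatrix},
\]
where $B_i$ has size $m_i\times m_{i-1}$ and rank $m_i$. No condition is placed on
the starred blocks.
\end{assumption}

For $\lambda>0$, let $\Gamma^\lambda$ be the Gaussian kernel \eqref{gauss}, which
is the fundamental solution of
$\frac\lambda2\sum_{i=1}^{m_0}\p_{x_ix_i}+\sum_{i,j=1}^db_{ij}x_j\p_{x_i}+\p_t$.
Our aim is a simple proof of the main theorem of Lanconelli, Pascucci and Polidoro
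\cite{LPP}.

\begin{theorem}\label{main}
Let Assumptions \ref{assA} and \ref{assB} hold, let $\Gamma$ be a fundamental
solution of $\LL$, and let $T_0<T_1$. There are positive constants
$\lambda^\pm,C^\pm$, depending only on $\mu$, $M$, $B$, $m_0$ and $T_1-T_0$, such
that
\[
 C^-\,\Gamma^{\lambda^-}(t,x;T,y)\le\Gamma(t,x;T,y)\le
 C^+\,\Gamma^{\lambda^+}(t,x;T,y)
\]
whenever $T_0<t<T<T_1$ and $x,y\in\R^d$.
\end{theorem}

When $m_0=d$ and $B=0$ these are Aronson's estimates \cite{Ar67}. The basic
degenerate example is the kinetic operator
$\dv_v(A_0D_v)+\ip{v}{D_x}+\p_t$, which describes a particle driven by a random
force. Other examples come from the pricing of path-dependent options; see
\cite{LPP}. Earlier work can be sorted by the regularity of the coefficients.

\begin{itemize}
\item[-] \emph{Constant coefficients.} The kernel is explicit and the operator is
hypoelliptic \cite{Ho}. Its translations and dilations are studied in \cite{LaPo}.

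\item[-] \emph{H\"older continuous coefficients.} The parametrix method produces
$\Gamma$ \cite{DFPa}. Two-sided bounds are known, with constants that depend on
the H\"older norms \cite{Po,DFPo}.

\item[-] \emph{Measurable coefficients.} The upper bound is derived in
\cite{PP03,LaPa,AIN} from local $L^\infty$ estimates, which rest on a Sobolev
inequality and Moser's iteration \cite{PP04}. The lower bound of \cite{LPP} takes
as further input the Harnack inequality, proved for the kinetic operator in
\cite{GIMV}, and iterates it along optimal paths; see \cite{AR} for extensions.
The shortest route we know is that of Dietert and Niebel \cite{DN}, for the kinetic
operator without lower order terms. They quote the upper bound, prove a weak $L^1$
estimate for $\log\Gamma$ along the critical trajectories of \cite{DMNZ}, deduce
Nash's $G$ bound, and conclude with a chain of balls. Kinetic versions of Nash's
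inequality are used in \cite{HLW,AN}.
\end{itemize}

We need none of these estimates. One extra variable absorbs $a,b,c$ into a
non-symmetric principal part, and following the flow of $B$ removes the drift. What
remains is an equation $\p_tu=\nabla\cdot(A\nabla u)$, where $\nabla$ is a
degenerate gradient whose coefficients depend on time only. Let $\rho$ solve the
same equation with $A=I$, so that $\rho$ is a Gaussian convolution. For a suitable
constant $\Lambda$, both
\begin{equation}\label{two}
 \int(u^2-2u\rho+\Lambda\rho^2)\,dx\qquad\text{and}\qquad
 \int(\Lambda\rho\log\rho-\rho\log u)\,dx
\end{equation}
decrease in time. The first quantity gives an $L^\infty$ bound, which one weighted
estimate turns into the Gaussian upper bound (Section \ref{sec-up}). The second
bounds the mean of $\log u$ from below. By translating $\rho$ we get this bound on
every unit ball, with quadratic dependence on the centre, and then a single use of
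Jensen's inequality gives the Gaussian lower bound (Section \ref{sec-low}). Section
\ref{sec-fund} transfers the two bounds to $\Gamma$.

Several ideas are borrowed. The outline (an $L^1$--$L^2$ bound, duality, the mean
of $\log u$, Jensen's inequality) is that of Nash \cite{Na} and Fabes and Stroock
\cite{FS}, as in \cite{DN}. The constant-coefficient kernel already serves as the
source of smoothing in \cite{PP04}. Exponential weights come from Davies
\cite{Da}, and time-dependent exponents from Gross \cite{Gr}. Averages of $\log u$
against a moving Gaussian are used by Norris \cite{No}; see also \cite{FZ}. The
relative entropy of two diffusions with different matrices is estimated by
Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. The extra variable is a variant of
a device of Agmon \cite{Ag}. Lemma \ref{widder} is a theorem of Widder's type
\cite{Wi,Ar68}, and its proof is modelled on Martin boundary theory. What we believe
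to be new is the use of \eqref{two}, with $\rho$ started from $u$ itself, in place
of the Nash and Poincar\'e inequalities.

\section{Preliminaries}

We write $D$ for the spatial gradient, $^*$ for the transpose and $\BB(z,R)$ for a
Euclidean ball. Let $\sigma$ be the $d\times m_0$ matrix formed by the first $m_0$
coordinate vectors, and let $\CC(t)=\int_0^te^{sB}\sigma\sigma^*e^{sB^*}ds$. With
$h=T-t$,
\begin{equation}\label{gauss}
 \Gamma^\lambda(t,x;T,y)=\frac{1}{\sqrt{(2\pi\lambda)^d\det\CC(h)}}
 \exp\Big(-\frac1{2\lambda}\ip{\CC(h)^{-1}(y-e^{hB}x)}{y-e^{hB}x}\Big).
\end{equation}
As in \cite{LaPo}, set
$\DD(r)=\diag(rI_{m_0},r^3I_{m_1},\dots,r^{2\nu+1}I_{m_\nu})$, and define $Q$ by
$\det\DD(r)=r^Q$. The matrix $B^{(r)}=r^2\DD(1/r)B\DD(r)$ is obtained by
multiplying the block $(i,j)$ of $B$ by $r^{2(j-i+1)}$. It therefore extends
continuously to $r=0$, and it satisfies Assumption \ref{assB} for all $r\ge0$, with
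the same blocks $B_i$. Let $\CC^{(r)}$ be defined like $\CC$, with $B^{(r)}$ in
place of $B$.

\begin{lemma}\label{cov}
The matrices $\CC^{(r)}(1)$ and their inverses are bounded for $r$ in bounded
subsets of $[0,\infty[$. For $r,\tau>0$,
\[
 \CC(r^2)=\DD(r)\,\CC^{(r)}(1)\,\DD(r),\qquad
 \CC^{(r)}(\tau)=\DD(\sqrt\tau)\,\CC^{(r\sqrt\tau)}(1)\,\DD(\sqrt\tau).
\]
\end{lemma}

\begin{proof}
If $\CC^{(r)}(1)\xi=0$, then $\xi$ is orthogonal to the range of
$(B^{(r)})^j\sigma$ for every $j$. The block $j$ of this matrix is the surjection
$B_j\cdots B_1$, and its later blocks vanish. Hence the blocks of $\xi$ vanish one
after another. The bounds now follow from continuity in $r$. The first identity
follows from
\begin{equation}\label{scal}
 e^{sB^{(r)}}\sigma=r\,\DD(1/r)\,e^{sr^2B}\sigma ,
\end{equation}
and the second is the first one applied to $B^{(r)}$.
\end{proof}

\begin{definition}\label{def}
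A \emph{weak solution} of \eqref{PDE} is a distributional solution with
$u,\sigma^*Du\in L^2_{\rm loc}$. A \emph{fundamental solution} is a continuous
function $\Gamma(t,x;T,y)\ge0$, defined for $t<T$, such that:
\begin{itemize}
\item[i)] $\Gamma(\cdot,\cdot;T,y)$ is a weak solution in $]-\infty,T[\times\R^d$;
\item[ii)] for $\varphi\in C_c(\R^d)$, the integral
$\int\Gamma(t,x;T,y')\varphi(y')\,dy'$ tends to $\varphi(y)$ as $(t,x)\to(T,y)$
with $t<T$.
\end{itemize}
\end{definition}

The definition in \cite{LPP} contains these requirements and some others, so
Theorem \ref{main} covers the kernels considered there. As in \cite{LPP}, the
existence of $\Gamma$ is a hypothesis.

We now introduce the equation to which \eqref{PDE} will be reduced. Let
$\Sigma(t)$, $0\le t\le2$, be a continuous $n\times m$ matrix, and put
\[
 \nabla u=\Sigma(t)^*Du,\qquad \nabla\cdot F=\dv(\Sigma(t)F),\qquad
 K(s,t)=\int_s^t\Sigma(\tau)\Sigma(\tau)^*d\tau .
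\]
Let $A(t,x)$ be a measurable $m\times m$ matrix, not necessarily symmetric. The
\emph{reduced equation} is
\begin{equation}\label{R}
 \p_tu=\nabla\cdot(A\nabla u)\qquad\text{in }]0,2[\times\R^n ,
\end{equation}
and its weak solutions are the distributional ones with
$u,\nabla u\in L^2_{\rm loc}$. We assume that, for some $\kappa,q\ge1$ and all
$0\le s<t\le2$,
\begin{equation}\label{H}
 |\Sigma|,|A|\le\kappa,\qquad \ip{A\xi}{\xi}\ge\kappa^{-1}|\xi|^2,\qquad
 K(s,t)\ge\kappa^{-1}(t-s)^qI .
\end{equation}
Set $N=nq/2$. Until the proof of Theorem \ref{main}, $C$ denotes positive constants
depending only on $n,\kappa,q$. A \emph{density} is a bounded non-negative function
with integral $1$.

The next two lemmas are the usual calculus of weak solutions.

\begin{lemma}\label{chain}
Let $\p_\tau u_i=\nabla\cdot F_i$ in $]s,t[\times\R^n$ for $i=1,2$, with
$u_i,\nabla u_i,F_i\in L^2_{\rm loc}$. Let $\Phi(\tau,u_1,u_2)$ be of class $C^2$.
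Suppose that the $u_i$ are locally bounded, or that $\Phi$ has bounded second
derivatives. Then, for every Lipschitz function $\omega(x)$ with compact support,
\begin{equation}\label{cr}
 \frac{d}{d\tau}\int\Phi\,\omega=\int(\p_\tau\Phi)\,\omega
 -\sum_i\int\ip{F_i}{\nabla(\omega\,\p_{u_i}\Phi)}
\end{equation}
as distributions in $\tau$. If $u_i,\nabla u_i,F_i\in L^2(]s,t[\times\R^n)$, then
$u_i\in C([s,t];L^2)$.
\end{lemma}

\begin{proof}
Mollification in $x$ commutes with $\nabla$, because $\Sigma$ does not depend on
$x$. The mollified functions $u_i^\delta$ are in $H^1_{\rm loc}$ and satisfy
\eqref{cr} by the ordinary chain rule. We can let $\delta\to0$, since
$u_i^\delta,\nabla u_i^\delta,F_i^\delta$ converge in $L^2_{\rm loc}$. In the last
case, the identity
$\frac{d}{d\tau}\|u_i^\delta-u_i^{\delta'}\|_2^2
=-2\int\ip{F_i^\delta-F_i^{\delta'}}{\nabla u_i^\delta-\nabla u_i^{\delta'}}$
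shows that $u_i^\delta$ is Cauchy in $C([s,t];L^2)$.
\end{proof}

By cutting off, \eqref{cr} extends to weights without compact support, provided
that $\Phi\omega$, $F_i\omega\,\p_{u_i}\Phi$ and the terms on the right are
integrable. We take $\omega=1$ unless we say otherwise. The choice $\Phi=u^2$,
$\omega=\chi^2$, with $\chi$ a cut-off function, gives Caccioppoli's inequality for
weak solutions of \eqref{R}:
\begin{equation}\label{cacc}
 \int_s^t\!\!\int|\nabla u|^2\chi^2\le C\int u(s)^2\chi^2
 +C\int_s^t\!\!\int u^2|D\chi|^2 .
\end{equation}

\begin{lemma}\label{evol}
For $f\in L^2(\R^n)$, equation \eqref{R} has exactly one solution $u(t)=S(t,s)f$
with $u\in C([s,2];L^2)$, $\nabla u\in L^2$ and $u(s)=f$. Moreover:
\begin{itemize}
\item[i)] $S(t,s)=S(t,r)S(r,s)$ for $s\le r\le t$;
\item[ii)] $v(s)=S(t,s)^*g$ is the solution, in the same class, of
$-\p_sv=\nabla\cdot(A^*\nabla v)$ with $v(t)=g$;
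\item[iii)] $S(t,s)$ preserves positivity and does not increase the $L^1$, $L^2$
and $L^\infty$ norms.
\end{itemize}
\end{lemma}

\begin{proof}
Adding $\eps\Delta$ makes \eqref{R} uniformly parabolic. By Lions' theorem
\cite{Li}, the Cauchy problem then has a solution $u_\eps\in L^2H^1\cap CL^2$ that
satisfies the energy identity. This identity bounds $u_\eps$ and $\nabla u_\eps$ in
$L^2$ uniformly in $\eps$, and a weak limit is the required $u$. Formula \eqref{cr}
with $\Phi=u^2$ gives the $L^2$ bound, uniqueness and i). If $v$ solves the backward
problem, then $\Phi=uv$ shows that $\int uv$ is constant, which is ii).

For $f\ge0$, take a convex $\Phi(u)\ge0$, with bounded second derivative, that
vanishes exactly where $0\le u\le\|f\|_\infty$. Then $\int\Phi(u)$ does not
increase, so $0\le u\le\|f\|_\infty$. The same holds for the backward problem, and
the $L^1$ bound follows by duality.
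\end{proof}

Conditions \eqref{H} are unchanged by $t\mapsto2-t$, $A\mapsto A^*$. By ii),
\emph{every estimate for $S$ also holds for $S^*$.} When $A=I$, the Fourier
transform shows that $S(t,s)f=G_{s,t}*f$, where $G_{s,t}$ is the centred Gaussian
density with covariance $2K(s,t)$. We call this the \emph{heat flow}. By
\eqref{H},
\begin{equation}\label{G}
 G_{s,t}\le C(t-s)^{-N}.
\end{equation}

\section{Upper bounds for the reduced equation}\label{sec-up}

\begin{theorem}[\bf Gaussian upper bound]\label{upper}
For $0\le s<t\le2$, the operator $S(t,s)$ has a kernel, and for almost all $(x,y)$
it satisfies
\[
 0\le p(t,x;s,y)\le \frac{C}{(t-s)^{N}}\exp\Big(-\frac{|x-y|^2}{C(t-s)}\Big).
\]
\end{theorem}

The exponent $N$ need not be sharp, because the correct power of time will be
recovered by scaling. The proof takes two lemmas.

\begin{lemma}\label{diag}
There is $C_0=C_0(n,\kappa,q)$ such that $S(t,s)f\le C_0(t-s)^{-N}$ for every
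density $f$.
\end{lemma}

\begin{proof}
Let $u(\tau)=S(\tau,s)f$, $E(\tau)=\|u(\tau)\|_2^2$ and $\Lambda=\kappa^3$. Fix
$r\in\,]s,t[$, and let $\rho$ be the heat flow with $\rho(r)=u(r)/\Lambda$. By
\eqref{cr} and \eqref{H},
\begin{align*}
 \frac{d}{d\tau}\int(u^2-2u\rho+\Lambda\rho^2)
 &=-2\int\ip{A\nabla u}{\nabla u-\nabla\rho}
   -2\int\ip{\nabla\rho}{\Lambda\nabla\rho-\nabla u}\\
 &\le-\frac2\kappa\int\big(|\nabla u|-\kappa^2|\nabla\rho|\big)^2\le0 .
\end{align*}
At time $r$ the integral equals $(1-\Lambda^{-1})E(r)$. At time $t$ it is at least
$E(t)-2\|\rho(t)\|_\infty$, because $\|u(t)\|_1\le1$. So \eqref{G} gives
\[
 E(t)\le(1-\Lambda^{-1})E(r)+C(t-r)^{-N}.
\]
The number $E_*=\sup_{s<t\le2}(t-s)^NE(t)$ is finite, since $E\le\|f\|_2^2$. Taking
$r=s+\theta(t-s)$ with $0<\theta<1$, we get
\[
 E_*\le(1-\Lambda^{-1})\theta^{-N}E_*+C(1-\theta)^{-N}.
\]
Choose $\theta$ so close to $1$ that $(1-\Lambda^{-1})\theta^{-N}<1$. Then
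$E_*\le C$. Finally, if $g$ is another density and $r=(s+t)/2$, this bound and its
dual give
\[
 \int g\,S(t,s)f\le\|S(r,s)f\|_2\,\|S(t,r)^*g\|_2\le C(t-s)^{-N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
Let $f$ be a density, $\xi\in\R^n$ and $h=t-s>0$. Then
\[
 \int(S(t,s)f)^2\,e^{\ip{\xi}{x}}dx\le
 Ch^{-N}e^{\kappa^5h|\xi|^2}\int f\,e^{\ip{\xi}{x}}dx .
\]
\end{lemma}

\begin{proof}
The case $\xi=0$ was just proved, so let $\xi\ne0$. Put
$\psi=\min\{\ip{\xi}{x},\,j-|\xi||x|\}$ with $j\in\mathbb N$. Then $e^\psi$ decays
exponentially and $|\nabla\psi|\le\kappa|\xi|$. For $s<\tau\le t$ and
$0<\eps\le C_0h^{-N}$, let $u(\tau)=S(\tau,s)f$ and
\[
 U=\frac{2C_0}{(\tau-s)^{N}},\qquad \alpha=\sqrt{\frac{\tau-s}{h}},\qquad
 \Phi=(u+\eps)\Big(\frac{u+\eps}{U}\Big)^{\alpha},\qquad \ell=\log(u+\eps).
\]
Lemma \ref{diag} gives $u+\eps\le U$. Hence $\Phi\le u+\eps$, and the partial
derivative of $\Phi$ in time satisfies
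\[
 \p_\tau\Phi=\Big(\alpha'\log\frac{u+\eps}{U}+\frac{N\alpha}{\tau-s}\Big)\Phi
 \le\frac{N\alpha}{\tau-s}\,\Phi .
\]
By \eqref{cr} with $\omega=e^\psi$, and by Young's inequality,
\begin{align*}
 \frac{d}{d\tau}\int\Phi e^\psi
 &=\int(\p_\tau\Phi)e^\psi-(1+\alpha)\int
 \big(\alpha\ip{A\nabla\ell}{\nabla\ell}+\ip{A\nabla\ell}{\nabla\psi}\big)\Phi e^\psi\\
 &\le\Big(\frac{N\alpha}{\tau-s}+\frac{\kappa^5|\xi|^2}{2\alpha}\Big)\int\Phi e^\psi .
\end{align*}
The last bracket has integral $2N+\kappa^5h|\xi|^2$ over $]s,t[$. Also
$\alpha(t)=1$ and
$\limsup_{\tau\downarrow s}\int\Phi e^\psi\le\int(f+\eps)e^\psi$. Gronwall's lemma
yields
\[
 \frac1{U(t)}\int u(t)^2e^\psi\le e^{2N+\kappa^5h|\xi|^2}\int(f+\eps)e^\psi .
\]
Let $\eps\to0$ and then $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{diag}, $S(t,s)$ is a positive operator, bounded from $L^1$ to
$L^\infty$. It therefore has a bounded kernel $p\ge0$. Let $f,g$ be densities,
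$h=t-s$ and $r=(s+t)/2$. The Cauchy--Schwarz inequality, Lemma \ref{weight} and its
dual give
\[
 \int g\,S(t,s)f=\int S(r,s)f\cdot S(t,r)^*g\le Ch^{-N}e^{\kappa^5h|\xi|^2/2}
 \Big(\int fe^{\ip{\xi}{\cdot}}\int ge^{-\ip{\xi}{\cdot}}\Big)^{1/2}.
\]
Let $(x,y)$ be a Lebesgue point of $p$. Take $f$ and $g$ uniform on $\BB(y,\delta)$
and $\BB(x,\delta)$, and let $\delta\to0$. We obtain
\[
 p(t,x;s,y)\le Ch^{-N}\exp\big(\tfrac12\kappa^5h|\xi|^2-\tfrac12\ip{\xi}{x-y}\big),
\]
and it remains to choose $\xi=(x-y)/(2\kappa^5h)$.
\end{proof}

\begin{corollary}\label{mass}
If $0\le f\in C_c(\R^n)$, then there is $R_f$ such that
\begin{equation}\label{tail}
 S(t,s)f(x)\le C\|f\|_1\exp\Big(-\frac{|x|^2}{C(t-s)}\Big)
 \qquad\text{for }|x|\ge R_f .
\end{equation}
Moreover $\int S(t,s)f=\int f$ for all $f\in L^1\cap L^2$.
\end{corollary}

\begin{proof}
Estimate \eqref{tail} follows from Theorem \ref{upper}, since the exponential
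absorbs $(t-s)^{-N}$ away from the support of $f$. Together with \eqref{cacc} on
annuli of width one, it shows that $u=S(\cdot,s)f$ has $\nabla u\in L^1$. So
\eqref{cr} applies with $\Phi=u$, and $\int u$ is constant. The general case follows
by linearity and approximation.
\end{proof}

\section{Lower bounds for the reduced equation}\label{sec-low}

\begin{theorem}[\bf Gaussian lower bound]\label{lower}
If $t-s\ge1$, then $p(t,x;s,y)\ge C^{-1}e^{-C|x-y|^2}$ for almost all $(x,y)$.
\end{theorem}

The main step is the following form of Nash's $G$ bound.

\begin{lemma}\label{Gbound}
Let $t-s\ge\frac12$, and let $f$ be a density that vanishes outside $\BB(y,1)$.
Then
\[
 \int_{\BB(z,1)}\log S(t,s)f\ge-C(1+|z-y|^2)\qquad\text{for all }z\in\R^n .
\]
\end{lemma}

\begin{proof}
After a translation, $y=0$. Let $u(\tau)=S(\tau,s)f$ and $r=(s+t)/2$. By Theorem
\ref{upper} and Corollary \ref{mass}, $g=u(r)$ is a density with
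$g\le Ce^{-|x|^2/C}$. Let $\rho(\tau)=G_{r,\tau}*g$ be its heat flow. Half of the
mass of $g$ lies in a ball $\BB(0,C)$, and $C^{-1}I\le K(r,t)\le CI$. Hence
\[
 \rho(t)\le Ce^{-|x|^2/C}\ \text{ in }\R^n,\qquad
 \rho(t)\ge C^{-1}\ \text{ in }\BB(0,1).
\]
As $\sqrt a\,|\log a|$ is bounded on bounded intervals, the Gaussian upper bounds
give
\begin{equation}\label{ent}
 \int|g\log g|+\int|\rho(t)\log\rho(t)|\le C .
\end{equation}

For $\tau>r$, the function $\rho$ is bounded below by a Gaussian, and it has
Gaussian decay together with its derivatives. An integration by parts gives de
Bruijn's identity
$\frac{d}{d\tau}\int\rho\log\rho=-\int\rho|\nabla\log\rho|^2$. At all times we have
$\int\rho\log\rho\le\log\|g\|_\infty\le C$, so \eqref{ent} implies
\begin{equation}\label{fisher}
 \int_r^t\!\!\int\rho\,|\nabla\log\rho|^2\le C .
\end{equation}

Next we steer $\rho$ to $z$. Put $\xi=K(r,t)^{-1}z$, so that $|\xi|\le C|z|$, and
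put $\eta(\tau,x)=\rho(\tau,x-K(r,\tau)\xi)$. Then
\[
 \p_\tau\eta=\nabla\cdot(\nabla\eta-\eta\,\Sigma^*\xi),\qquad \eta(r)=g,\qquad
 \eta(t)=\rho(t,\cdot-z).
\]
Let $0<\eps\le1$ and $\ell=\log(u+\eps)$. Apply \eqref{cr} to
$\Phi=\eta\log(1+u/\eps)$. Since $\int\eta=1$, we find
\begin{align*}
 \frac{d}{d\tau}\int\eta\,\ell
 &=\int\eta\,\Big(\ip{A\nabla\ell}{\nabla\ell}
   -\ip{(A+I)\nabla\ell}{\nabla\log\eta}+\ip{\Sigma^*\xi}{\nabla\ell}\Big)\\
 &\ge\int\eta\,\Big(\kappa^{-1}|\nabla\ell|^2
   -2\kappa\big(|\nabla\log\eta|+|\xi|\big)|\nabla\ell|\Big)\\
 &\ge-2\kappa^3\Big(\int\rho\,|\nabla\log\rho|^2+|\xi|^2\Big).
\end{align*}
Integrating over $[r,t]$ and using \eqref{ent} and \eqref{fisher}, we get
\[
 \int\eta(t)\log(u(t)+\eps)\ge\int g\log g-C(1+|z|^2)\ge-C(1+|z|^2).
\]
By Lemma \ref{diag}, $u(t)+1\le C_1$ for a constant $C_1$. Since
$\eta(t)\ge C^{-1}$ on $\BB(z,1)$,
\[
 \int_{\BB(z,1)}\log\frac{C_1}{u(t)+\eps}\le
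 C\int\eta(t)\log\frac{C_1}{u(t)+\eps}\le C(1+|z|^2).
\]
The lemma follows as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f$ and $g$ be the uniform densities on $\BB(y,\delta)$ and $\BB(x,\delta)$,
with $\delta<1$. Put $r=(s+t)/2$, $u=S(r,s)f$, $v=S(t,r)^*g$ and $\BB=\BB(x,1)$. By
Jensen's inequality, Lemma \ref{Gbound} and its dual,
\[
 \int g\,S(t,s)f\ge\int_\BB uv\ge
 |\BB|\exp\Big(\frac1{|\BB|}\int_\BB(\log u+\log v)\Big)\ge C^{-1}e^{-C|x-y|^2}.
\]
Let $\delta\to0$ at a Lebesgue point of $p$.
\end{proof}

\section{Bounds for fundamental solutions}\label{sec-fund}

Definition \ref{def} imposes no growth condition at infinity. To apply the bounds
above to $\Gamma$, we therefore check that $p$ represents all non-negative
continuous solutions.

\begin{lemma}\label{widder}
Let $u\ge0$ be continuous on $[0,2]\times\R^n$ and a weak solution of \eqref{R}.
Then $u(1,x)=\int p(1,x;0,y)\,u(0,y)\,dy$ for almost all $x$.
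\end{lemma}

\begin{proof}
Choose smooth, bounded, concave functions $\beta_j\ge0$ on $[0,\infty[$, with
$\beta_j(a)=a$ for $a\le j$ and $\beta_j\le\beta_{j+1}$. Set
\[
 \Theta_j=-\beta_j''(u)\ip{A\nabla u}{\nabla u}\ge0 .
\]
Let $0\le s<t\le2$, $0\le g\in C_c(\R^n)$ and $v(\tau)=S(t,\tau)^*g$. We claim that
\begin{equation}\label{id}
 \Big[\int\beta_j(u)\,v\Big]_s^t=\int_s^t\!\!\int v\,\Theta_j .
\end{equation}
Choose smooth convex functions $\gamma_\eps$ that vanish on $[0,\eps]$ and satisfy
$\gamma_\eps(a)\uparrow a$ as $\eps\downarrow0$. By \eqref{tail}, $\gamma_\eps(v)$
has compact support. In \eqref{cr} for $\Phi=\beta_j(u)\gamma_\eps(v)$ the mixed
terms cancel, and we get
\[
 \Big[\int\beta_j(u)\gamma_\eps(v)\Big]_s^t
 =\int_s^t\!\!\int\gamma_\eps(v)\,\Theta_j
 +\int_s^t\!\!\int\beta_j(u)\,\gamma_\eps''(v)\ip{A\nabla v}{\nabla v}.
\]
(The end points are reached by continuity on the left and by monotone convergence
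on the right.) The same identity with $1$ in place of $\beta_j$ shows that the last
term lies between $0$ and $\|\beta_j\|_\infty[\int\gamma_\eps(v)]_s^t$. This tends
to $0$ with $\eps$, by conservation of mass. So \eqref{id} holds.

First use \eqref{id} with $[s,t]=[0,2]$ and one fixed $g\not\equiv0$. The left side
is at most $\int u(2)g$. By Theorem \ref{lower}, for $\tau\le1$ the function $v$
dominates a positive multiple of $e^{-C_2|x|^2}$, with $C_2=C_2(n,\kappa,q)$. Hence
\begin{equation}\label{defect}
 \sup_j\int_0^1\!\!\int e^{-C_2|x|^2}\,\Theta_j<\infty .
\end{equation}
Now let $g$ be arbitrary and $[s,t]\subset[0,1]$. By \eqref{tail}, there is
$h_0=h_0(n,\kappa,q)>0$ such that $v\le C\|g\|_1e^{-2C_2|x|^2}$ for large $|x|$
whenever $t-s\le h_0$. Since $u$ is locally bounded, $\Theta_j$ vanishes on
$]0,1[\times\BB(0,R_j)$ with $R_j\to\infty$. By \eqref{defect}, the right side of
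\eqref{id} tends to $0$ as $j\to\infty$. Monotone convergence gives
$\int u(t)g=\int u(s)v(s)$, that is,
\[
 u(t,\cdot)=\int p(t,\cdot\,;s,y)\,u(s,y)\,dy\qquad\text{almost everywhere}.
\]
We conclude by splitting $[0,1]$ into intervals of length at most $h_0$, using
Lemma \ref{evol}\,i) and Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants now depend only on the quantities listed in the theorem. Fix $T$ and
$h\in\,]0,T_1-T_0[$, and put $r=\sqrt h$.

\smallskip\noindent\emph{Removing the lower order terms.}
Let $u$ be a weak solution of \eqref{PDE} for $t<T$. Introduce a variable
$x_0\in\R$, and set $k=1+M+2\mu M^2$ and
\[
 \hat u(t,x_0,x)=e^{x_0+k(T-t)}u(t,x),\qquad
 \hat A=\begin{pmatrix}c+k&b^*\\ a&A_0\end{pmatrix}.
\]
We number the rows and columns of $\hat A$ from $0$ to $m_0$. Since $\hat A$ does
not depend on $x_0$,
\begin{equation}\label{lift}
 \sum_{i,j=0}^{m_0}\p_{x_i}(\hat A_{ij}\p_{x_j}\hat u)+\ip{Bx}{D_x\hat u}+\p_t\hat u
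 =e^{x_0+k(T-t)}\LL u=0 .
\end{equation}
The matrix $\hat A$ is bounded. It is also elliptic, because its quadratic form at
$(\xi_0,\xi)\in\R\times\R^{m_0}$ is at least
\[
 (k-M)\xi_0^2-2M|\xi_0||\xi|+\mu^{-1}|\xi|^2\ge\xi_0^2+(2\mu)^{-1}|\xi|^2 .
\]

\smallskip\noindent\emph{Removing the drift.}
For $0<\tau\le2$ and $Z=(z_0,z)\in\R^{1+d}$, define
\begin{equation}\label{w}
 w(\tau,Z)=\hat u\big(T-h\tau,\ rz_0,\ e^{-\tau hB}\DD(r)z\big),\qquad
 \Sigma(\tau)=\diag\big(1,\,e^{\tau B^{(r)}}\sigma\big).
\end{equation}
Then $\p_\tau w=-h(\p_t\hat u+\ip{Bx}{D_x\hat u})$. By \eqref{scal}, the change of
variables turns $r(\p_{x_0},\dots,\p_{x_{m_0}})$ into $\nabla=\Sigma(\tau)^*D_Z$. So
\eqref{lift} says that $w$ is a weak solution of \eqref{R}, where $n=d+1$ and $A$ is
$\hat A$ in the new variables. Moreover
\[
 K(s,t)=\diag\big(t-s,\ e^{sB^{(r)}}\CC^{(r)}(t-s)\,(e^{sB^{(r)}})^*\big).
\]
By Lemma \ref{cov}, \eqref{H} holds with $q=2\nu+1$ and with $\kappa$ independent of
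$T$ and $h$.

\smallskip\noindent\emph{Conclusion.}
Let $0\le\varphi\in C_c(\R^d)$ and $u(t,x)=\int\Gamma(t,x;T,y)\varphi(y)\,dy$, and
define $w$ by \eqref{w}. By Definition \ref{def}, $w$ extends continuously to
$\tau=0$, with $w(0,Z)=e^{rz_0}\varphi(\DD(r)z)$. The Riemann sums of the integral
defining $u$ are continuous weak solutions, and they converge locally uniformly for
$t<T$. Applying \eqref{cacc} to the differences of their transforms, we see that
$w$ is a weak solution of \eqref{R}. Lemma \ref{widder} and Theorems \ref{upper} and
\ref{lower} now give
\[
 \frac1C\int e^{-C|Z-Z'|^2}w(0,Z')\,dZ'\le w(1,Z)\le
 C\int e^{-|Z-Z'|^2/C}w(0,Z')\,dZ'.
\]
This holds for every $Z$, since all three members are continuous.

Take $Z=(0,\DD(1/r)e^{hB}x)$, so that $w(1,Z)=e^{kh}u(T-h,x)$. The integrals in
$z_0'$ lie between two positive constants, because $r$ is bounded. In the remaining
variables we substitute $y=\DD(r)z'$. As $\varphi$ is arbitrary and $\Gamma$ is
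continuous, we obtain
\[
 C^{-1}r^{-Q}e^{-C|\zeta|^2}\le\Gamma(T-h,x;T,y)\le Cr^{-Q}e^{-|\zeta|^2/C},
 \qquad\zeta=\DD(1/r)(y-e^{hB}x).
\]
On the other hand, \eqref{gauss} and Lemma \ref{cov} give
\[
 \Gamma^\lambda(T-h,x;T,y)=\frac{r^{-Q}}{\sqrt{(2\pi\lambda)^d\det\CC^{(r)}(1)}}
 \exp\Big(-\frac{\ip{\CC^{(r)}(1)^{-1}\zeta}{\zeta}}{2\lambda}\Big),
\]
where $\CC^{(r)}(1)$ and its inverse are uniformly bounded. The theorem follows on
choosing $\lambda^-$ small and $\lambda^+$ large.
\end{proof}

\end{document}
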